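# A short proof of the Hodge theorem for symplectic manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tseng and Wang proved that the second- and fourth-order symplectic Laplacians, with natural boundary conditions, define elliptic boundary value problems. From this they obtained Hodge decompositions of primitive forms. Their proof solves large systems of ordinary differential equations with the help of computer algebra. We give one short argument for all degrees and all the boundary conditions. On the half-line, the de Rham complex is contracted by a single interior product. A diagram chase transfers exactness to the primitive complex, and integration by parts then gives ellipticity.

## 1. Previous work and what is new

The main result of Tseng and Wang [TW] consists of four Hodge theorems (Theorems 4.9, 4.10, 4.13, 4.14) and the ellipticity and self-adjointness of the underlying boundary value problems (Propositions 4.11, 4.12, 4.15, 4.16). To our knowledge, theirs is the only previous proof. Their earlier preprint [TW0] uses different boundary conditions in the middle degree.

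The difficulty is the Shapiro–Lopatinskii condition. To verify it, [TW] splits a primitive form into as many as 16 components and computes the symbols of the Laplacians with Mathematica. It then finds all decaying solutions of the model equations, for three types of covector, and checks linear systems of up to 20 equations. This is carried out for two of the four problems, and the other two are stated to be similar.

**What is new.** We prove all these statements without splitting a form into components, computing a symbol matrix, or solving a differential equation. We use only the linear Lefschetz decomposition and the standard theory of elliptic boundary problems, stated in §3. No result of [TW] is used. The proof also gives slightly more:

- The metric need not be compatible with the symplectic form.
- The theorem holds for the filtered complexes of [TTY], an extension anticipated in [TW, §7].

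**Credit.** The diagram chase is the one that relates primitive and de Rham cohomology [TY, TTY]; see also [BEGN, §10]. Our observation is that it should be run on the boundary symbols. The general link between exactness of symbol complexes and boundary problems is classical; see [Sw, SS]. Kupferman and Leder [KL] derive Hodge decompositions for operators of varying order, taking ellipticity at the boundary as a hypothesis. Arnold and Hu [AH] transfer closed range and $L^2$ decompositions from de Rham complexes to derived complexes on Lipschitz domains.

## 2. The theorem

### The complex

Let $(M,\omega)$ be a compact symplectic manifold of dimension $2n\ge2$ with smooth boundary. Fix any Riemannian metric, and put $L=\omega\wedge$.

The linear Lefschetz theorem says that $L^{n-k}:\Lambda^k\to\Lambda^{2n-k}$ is bijective for $k\le n$. Thus $L$ is injective on degrees $\le n-1$ and maps onto degrees $\ge n+1$. We write $L^{-1}$ for the inverse of $L:\Lambda^{n-1}\to\Lambda^{n+1}$. For $k\le n$,
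$$\Lambda^k=P^k\oplus L\Lambda^{k-2},\qquad P^k=\ker L^{n-k+1}.$$
Let $\Pi$ be the projection onto the bundle $P^k$ of primitive forms.

If $u$ is a primitive $k$-form, then $L^{n-k+1}du=0$. Hence $du=\partial_+u+L\partial_-u$ with $\partial_\pm u$ primitive, where $\partial_+u=0$ if $k=n$. Put $Q=\partial_+\partial_-$ on $P^n$. The primitive complex [TY] is
$$0\to P^0\xrightarrow{\partial_+}\cdots\xrightarrow{\partial_+}P^n\xrightarrow{\ Q\ }P^n\xrightarrow{\partial_-}\cdots\xrightarrow{\partial_-}P^0\to0. \tag{C}$$
On $P^k$ its arrows satisfy
$$\partial_+=\Pi d,\qquad L^{n-k+1}\partial_-=dL^{n-k},\qquad Q=dL^{-1}d. \tag{1}$$
The second formula holds because $L^{n-k}\partial_+u=0$. For the third, in degree $n$ we have $\partial_-u=L^{-1}du$, and $d\partial_-u$ is primitive because $Ld\partial_-u=d^2u=0$.

Stars denote formal adjoints between the bundles $P^k$. For a compatible metric the Lefschetz summands are orthogonal, so these are the adjoints of [TW]. Let (C\*) be the adjoint complex.

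### The boundary conditions

Let $t$ be a boundary defining function equal to the distance to $\partial M$ in a collar, and put $\nu=dt$. Trivialize the bundles isometrically in the $t$ direction. The symbol $\sigma_T(\zeta)$ is obtained by replacing $\partial_j$ with $\zeta_j$ in the top-order part of $T$.

For $T$ of order one, put $\gamma_Tu=\sigma_T(\nu)u|_{\partial M}$. For $T$ of order two, write
$$Tu=\partial_t^2(T_2u)+\partial_t(T_1u)+T_0u,$$
where $T_j$ is tangential of order at most $2-j$, so that $T_2=\sigma_T(\nu)$. Put
$$\gamma_Tu=(\gamma^0u,\gamma^1u)=\big(T_2u,\ \partial_t(T_2u)+T_1u\big)\big|_{\partial M}.$$

Write the volume element as $\mu\,dt\,dS$, with $\mu=1$ on $\partial M$. Integration by parts shows that $(Tu,v)-(u,T^*v)$ equals
$$-\int_{\partial M}\langle\gamma_Tu,v\rangle\qquad\text{or}\qquad\int_{\partial M}\Big(\langle\gamma^0u,\partial_t(\mu v)\rangle-\langle\gamma^1u,v\rangle\Big),$$
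respectively. So, for $T$ of order $r$ and $u$ in the Sobolev space $H^r$,
$$\gamma_Tu=0\iff (Tu,v)=(u,T^*v)\ \text{ for all }v\in H^r. \tag{2}$$
It suffices to test with smooth $v$. We write $H^r_T=\{u\in H^r:\gamma_Tu=0\}$, and define $C^\infty_T$ likewise.

These are the six boundary conditions of [TW]:

| $T$ | $\partial_+$ | $\partial_-$ | $Q$ | $\partial_+^*$ | $\partial_-^*$ | $Q^*$ |
|---|---|---|---|---|---|---|
| $\gamma_Tu=0$ | $D_+$ | $D_-$ | $D_{++}$ | $N_+$ | $N_-$ | $N_{--}$ |

In order one this is their definition. In order two they require that $T(t^2u)$ and $2T(tu)-\frac12\partial_tT(t^2u)$ vanish on $\partial M$. By the Leibniz rule these equal $2\gamma^0u$ and $\gamma^1u$ there. Using the Lie derivative in place of $\partial_t$ adds only a term that vanishes when $\gamma^0u=0$.

### Statement

Fix a position of (C), with bundle $F$, incoming arrow $A$ of order $a$, and outgoing arrow $B$ of order $b$. The zero arrows at the ends are assigned order one. Thus $(a,b)$ is $(1,1)$, $(1,2)$ or $(2,1)$. Put $m=ab$ and
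$$\Delta=(AA^*)^b+(B^*B)^a.$$
This operator has order $2m$. According to the position, it is the Laplacian $\Delta_+$, $\Delta_{++}$, $\Delta_{--}$ or $\Delta_-$ of [TW]. Consider the boundary conditions
$$\gamma_{A^*}(AA^*)^ju=0\quad(0\le j<b),\qquad \gamma_{B^*}B(B^*B)^ju=0\quad(0\le j<a), \tag{N}$$
$$\gamma_{B}(B^*B)^ju=0\quad(0\le j<a),\qquad \gamma_{A}A^*(AA^*)^ju=0\quad(0\le j<b). \tag{D}$$
On the first half of (C), these give the four boundary value problems of [TW]. The spaces of harmonic fields are
$$\mathcal H=\{u\in H^m:A^*u=0,\ Bu=0\},\qquad \mathcal H_N=\mathcal H\cap\ker\gamma_{A^*},\qquad\mathcal H_D=\mathcal H\cap\ker\gamma_B.$$

**Theorem 1.** *At every position of* (C) *the following hold.*

1. *The problems $(\Delta,\mathrm N)$ and $(\Delta,\mathrm D)$ are elliptic and self-adjoint.*
2. *Their kernels are $\mathcal H_N$ and $\mathcal H_D$. These spaces are finite-dimensional and consist of forms smooth up to the boundary.*
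3. *With $\overline{\mathcal H}$ the $L^2$ closure of $\mathcal H$, there are orthogonal decompositions*
$$\begin{aligned}
\text{(i)}\quad L^2(F)&=\mathcal H_D\oplus AH^a_A\oplus B^*H^b,\\
\text{(ii)}\quad L^2(F)&=\mathcal H_N\oplus AH^a\oplus B^*H^b_{B^*},\\
\text{(iii)}\quad L^2(F)&=\overline{\mathcal H}\oplus AH^a_A\oplus B^*H^b_{B^*}.
\end{aligned}$$
*In each of them, a smooth form can be written $h+Aw+B^*z$ with $h,w,z$ smooth and in the indicated spaces.*

As in [TW], ellipticity is understood after the redundant components of the boundary conditions are discarded. Lemma 4 does this.

## 3. Model operators and the analytic input

We complexify the fibres. A differential operator $T$ has two kinds of model $\hat T$.

- The **interior model**, at a real covector $0\ne\zeta\in T_x^*M$, is the linear map $\sigma_T(i\zeta)$.
- The **boundary model**, at $x\in\partial M$ and a real covector $\xi\perp\nu$, is $\sigma_T(i\xi+\nu\,\partial_t)$. It acts on fibre-valued Schwartz functions on $[0,\infty)$, with inner product $\int_0^\infty\langle u,v\rangle\,dt$.

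The model of a boundary operator is formed in the same way and evaluated at $t=0$. Passing to models respects compositions and formal adjoints. The model of $\gamma_T$ is $\gamma_{\hat T}$, where $\gamma^j$ is assigned order $j$. In particular, (2) holds in the boundary model.

We use the following classical result. See [AV], [Se] and [G, §§1.5, 3.3] for invertibility, and [H, §20.1] for ellipticity and regularity.

**Standard theorem.** *Let $\Delta$ be a differential operator of order $2m$ on a bundle $F$, with positive definite interior models. Let $\beta$ be a system of differential boundary operators of orders less than $2m$, with values in bundles of total rank $m\operatorname{rank}F$. Suppose that at every boundary point, for all $\lambda\ge0$ and $\xi\perp\nu$ with $(\xi,\lambda)\ne(0,0)$, the problem*
$$(\hat\Delta+\lambda)u=0,\qquad\hat\beta u=0 \tag{3}$$
*has no nonzero Schwartz solution. Put $\mathcal D=\{u\in H^{2m}:\beta u=0\}$. Then:*

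- *$(\Delta,\beta)$ is elliptic in the sense of Shapiro and Lopatinskii;*
- *$\Delta+\lambda:\mathcal D\to L^2(F)$ is bijective for large $\lambda$;*
- *if $u\in\mathcal D$ and $\Delta u\in H^s$ for an integer $s\ge0$, then $u\in H^{s+2m}$.*

The hypothesis is usually stated as bijectivity of $\hat\beta$ on the bounded solutions of $(\hat\Delta+\lambda)u=0$. The two forms are equivalent. By positivity the equation has no purely imaginary characteristic exponent, so bounded solutions decay exponentially. This remains true while the symbol is deformed linearly to $|\zeta|^{2m}\mathrm{Id}$. Hence these solutions form a space of dimension $m\operatorname{rank}F$, and injectivity implies bijectivity.

## 4. The model complexes are exact

**Lemma 2.** *The pairing $(u,v)\mapsto\omega^{n-k}\wedge u\wedge v$ is nondegenerate on $P^k$. The bundle automorphisms $\Phi$ defined by*
$$\langle u,\Phi v\rangle\,d\mathrm{vol}=\omega^{n-k}\wedge u\wedge v$$
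*identify* (C) *with* (C\*), *up to the signs of the arrows.*

*Proof.* The pairing is nondegenerate on $\Lambda^k$ by the Lefschetz theorem, and $P^k$ annihilates its complement $L\Lambda^{k-2}$. So it is nondegenerate on $P^k$.

Let $u,v$ be primitive of degrees $k,k+1$ and supported in the interior. Stokes' theorem and (1) give
$$0=\int d(\omega^{n-k-1}\wedge u\wedge v)=\int\omega^{n-k-1}\wedge\partial_+u\wedge v+(-1)^k\int\omega^{n-k}\wedge u\wedge\partial_-v.$$
Since the pairing is symmetric up to sign, this says that $\partial_+^*\Phi=\pm\Phi\partial_-$ and $\partial_-^*\Phi=\pm\Phi\partial_+$. Hence also $Q^*\Phi=\partial_-^*\partial_+^*\Phi=\pm\Phi Q$. ∎

The next lemma replaces the explicit computations of [TW].

**Lemma 3.** *The interior models of* (C) *and* (C\*) *are exact. So are their boundary models at every $\xi\neq0$.*

*Proof.* By Lemma 2 it suffices to treat (C). Let $(W^\bullet,\hat d)$ be the corresponding model of the de Rham complex:
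$$\hat d=i\zeta\wedge\qquad\text{or}\qquad\hat d=i\xi\wedge{}+\nu\wedge\partial_t.$$
Choose a vector $X$ with $\zeta(X)=1$ in the first case, and with $\xi(X)=1$, $\nu(X)=0$ in the second. Then
$$\hat d\,\iota_X+\iota_X\hat d=i\cdot\mathrm{Id},$$
so $W^\bullet$ is exact in every degree.

Now drop the hats. We still have $dL=Ld$ and the formulas (1). Both $\Pi d$ and $dL^{-1}d$ vanish on the image of $L$. Therefore $\Pi d=\partial_+\Pi$ in degrees below $n$, and $dL^{-1}d=Q\Pi$ in degree $n$.

*First half of* (C). Let $u\in W^k$ be primitive and killed by the outgoing arrow. Then $du=Lv$ for some $v$ with $dv=0$. For $k=n$ this is the equation $Qu=0$. For $k<n$, the equation $\Pi du=0$ gives $du=Lv$. Then $L\,dv=0$, and $L$ is injective in degree $k$.

Write $v=dw$. Then $d(u-Lw)=0$, so $u=Lw+dz$ for some $z$. Applying $\Pi$ gives $u=\partial_+\Pi z$.

*Second half of* (C). By (1), the maps $L^{n-k}$ identify this half with the complex $(\ker L,d)$ in degrees $l\ge n$. Let $y\in W^l$ satisfy $Ly=0$ and $dy=0$. Write $y=dv$. Then $d(Lv)=0$, so $Lv=dw$ with $w\in W^l$.

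If $l=n$, then $y=dL^{-1}dw=Q\Pi w$. If $l>n$, then $w=Lz$ for some $z$, and
$$y=d(v-dz),\qquad L(v-dz)=0.\qquad∎$$

## 5. Proof of Theorem 1

Replacing $(A,B)$ by $(B^*,A^*)$ preserves $\Delta$ and $\mathcal H$. It exchanges (N) with (D), and (ii) with (i). So we let $A,B$ be consecutive arrows of either (C) or (C\*), and treat only (N), (ii) and (iii).

For consecutive arrows $S,T$ and smooth $w$,
$$\gamma_Sw=0\ \Longrightarrow\ \gamma_T(Sw)=0. \tag{4}$$
Indeed, $(Sw,T^*v)=(w,S^*T^*v)=0=(TSw,v)$ for all smooth $v$, and (2) applies.

### Counting the boundary conditions

**Lemma 4.** *The conditions* (N) *are equivalent, both on $M$ and in every boundary model, to a system $\beta u=0$ of orders less than $2m$ and total rank $m\operatorname{rank}F$.*

*Proof.* By Lemma 3 the symbol sequence at $\nu$ is exact. So each $\sigma_T(\nu)$ has constant rank $r_T=r_{T^*}$, and $r_A+r_B=\operatorname{rank}F$. If $T$ has order one, $\gamma_T$ takes values in the bundle $\operatorname{im}\sigma_T(\nu)$, of rank $r_T$.

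Let $T$ have order two, and let $\pi$ be the orthogonal projection onto $\operatorname{im}T_2$. Since $(1-\pi)T_2=0$, the expression $(1-\pi)\gamma^1u$ contains no normal derivative of $u$. It therefore equals $R(u|_{\partial M})$ for a differential operator $R$ on $\partial M$ of order at most one.

We claim that $R$ kills every smooth section $\varphi$ of $\ker T_2$. Let $S$ be the first-order arrow preceding $T$. By exactness, $\varphi=\sigma_S(\nu)z|_{\partial M}$ for some smooth $z$. The form $S(tz)$ has boundary value $\varphi$, and $\gamma_TS(tz)=0$ by (4). Thus $R\varphi=0$.

Let $K$ be a bundle map that is a right inverse of $T_2$ on its image. The claim gives $R=RKT_2$, that is,
$$(1-\pi)\gamma^1=RK\gamma^0.$$
This identity of differential operators also holds in the models. So we may replace $\gamma_T$ by $(\gamma^0,\pi\gamma^1)$, with values in a bundle of rank $2r_T$.

The total rank in (N) is now $b\cdot a\,r_A+a\cdot b\,r_B=m\operatorname{rank}F$. All the orders are at most $2ab-1$. ∎

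### The energy identity

Put $A_1=A^*$ if $b=1$, and $A_1=AA^*$ if $b=2$. Put $B_1=B$ if $a=1$, and $B_1=B^*B$ if $a=2$.

**Lemma 5.** *Let $u,v$ satisfy* (N), *either as $H^{2m}$ forms on $M$ or as Schwartz functions in a boundary model. Then*
$$(\Delta u,v)=(A_1u,A_1v)+(B_1u,B_1v). \tag{5}$$
*If moreover $\Delta u=0$, then $A^*u=0$ and $Bu=0$.*

*Proof.* Each equality below is (2), applied with one of the conditions in (N). The conditions $\gamma_{A^*}v=0$ and $\gamma_{B^*}Bu=0$ give
$$(AA^*u,v)=(A^*u,A^*v),\qquad(B^*Bu,v)=(Bu,Bv). \tag{6}$$
If $b=2$, the conditions $\gamma_{A^*}v=0$ and $\gamma_{A^*}AA^*u=0$ give
$$((AA^*)^2u,v)=(A^*AA^*u,A^*v)=(AA^*u,AA^*v).$$
If $a=2$, the conditions $\gamma_{B^*}BB^*Bu=0$ and $\gamma_{B^*}Bv=0$ give
$$((B^*B)^2u,v)=(BB^*Bu,Bv)=(B^*Bu,B^*Bv).$$
This proves (5). If $\Delta u=0$, then $A_1u=0$ and $B_1u=0$, so $AA^*u=0$ and $B^*Bu=0$. Now take $v=u$ in (6). ∎

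### Ellipticity

An interior model $(\hat A\hat A^*)^b+(\hat B^*\hat B)^a$ is nonnegative, with kernel $\ker\hat A^*\cap\ker\hat B$. This kernel is zero by Lemma 3.

Let $u$ be a Schwartz solution of (3), with $\beta$ from Lemma 4. By (5),
$$\|\hat A_1u\|^2+\|\hat B_1u\|^2+\lambda\|u\|^2=0.$$
If $\lambda>0$, then $u=0$. If $\lambda=0$, then $\xi\ne0$, and Lemma 5 gives $\hat A^*u=0$ and $\hat Bu=0$. By Lemma 3, $u=\hat Aw$ for a Schwartz function $w$. Since $\gamma_{\hat A^*}u=0$,
$$\|u\|^2=(u,\hat Aw)=(\hat A^*u,w)=0.$$
So the standard theorem applies, and the problem is elliptic.

### Self-adjointness

By (5), $\Delta$ is symmetric on $\mathcal D$. Since $\Delta+\lambda$ is bijective for some real $\lambda$, the operator $\Delta$ is self-adjoint in $L^2(F)$.

By regularity, the smooth elements of $\mathcal D$ form the space $(\Delta+\lambda)^{-1}C^\infty$, which is a core. Hence a smooth $v$ lies in $\mathcal D$ if and only if $(\Delta u,v)=(u,\Delta v)$ for all smooth $u\in\mathcal D$. This is self-adjointness in the sense of [TW].

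### Harmonic fields and decomposition (ii)

The resolvent is compact by Rellich's theorem. So $\ker\Delta\subset\mathcal D$ is finite-dimensional, and $L^2(F)=\ker\Delta\oplus\Delta\mathcal D$. The kernel is smooth by regularity, and it lies in $\mathcal H_N$ by Lemma 5.

Given $f\in L^2(F)$, write $f=h+\Delta u$ with $h\in\ker\Delta$ and $u\in\mathcal D$. Then
$$f=h+Aw+B^*z,\qquad w=A^*(AA^*)^{b-1}u\in H^a,\qquad z=B(B^*B)^{a-1}u\in H^b.$$
The last condition in (N) says that $\gamma_{B^*}z=0$. If $f$ is smooth, so are $u$, $w$ and $z$.

By (2), $\mathcal H_N$ is orthogonal to $AH^a$ and to $B^*H^b_{B^*}$. These two spaces are also orthogonal to each other. Indeed, for $z\in H^b_{B^*}$ and smooth $w$ we have $(Aw,B^*z)=(BAw,z)=0$, and smooth forms are dense in $H^a$.

This proves (ii). Applying the decomposition to $f\in\mathcal H_N$ gives $f=h$. Hence $\mathcal H_N=\ker\Delta$, which proves part 2.

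### Decomposition (iii)

By (i) and (ii), the spaces $U=AH^a_A$ and $V=B^*H^b_{B^*}$ are closed and mutually orthogonal. By (2), $\mathcal H\subset(U\oplus V)^\perp$.

Let $f$ be smooth. By (i) and (ii), its projections to $U$ and $V$ are $Aw$ and $B^*z$, with $w\in C_A^\infty$ and $z\in C^\infty_{B^*}$. So its projection $h$ to $(U\oplus V)^\perp$ is smooth. Testing against forms supported in the interior gives $A^*h=0$ and $Bh=0$, so $h\in\mathcal H$. Since smooth forms are dense in $L^2(F)$, the space $\mathcal H$ is dense in $(U\oplus V)^\perp$.

This completes the proof of Theorem 1. ∎

## 6. Consequences

### Cohomology and duality

At a given position of (C), the absolute and relative primitive cohomologies are
$$PH(M)=\frac{C^\infty\cap\ker B}{A\,C^\infty},\qquad PH(M,\partial M)=\frac{C^\infty_B\cap\ker B}{A\,C^\infty_A}.$$
The second quotient makes sense by (4). We write $PH^k_+$ and $PH^k_-$ for the groups at the first and second occurrence of $P^k$. The following recovers [TW, Theorems 5.2–5.4].

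**Corollary 6.** *At every position, $PH(M)\cong\mathcal H_N$ and $PH(M,\partial M)\cong\mathcal H_D$. The integral $\int_M\omega^{n-k}\wedge u\wedge v$ defines nondegenerate pairings*
$$PH^k_\pm(M)\times PH^k_\mp(M,\partial M)\to\mathbb R .$$

*Proof.* Let $u$ be smooth with $Bu=0$. By (2), its third component in (ii) vanishes. If also $\gamma_Bu=0$, its third component in (i) vanishes. The smooth versions of (ii) and (i) now give the two isomorphisms.

Consider the position of $PH^k_\pm$. By Lemma 2 and (2), $\Phi$ identifies $PH^k_\mp(M,\partial M)$ with
$$(C^\infty_{A^*}\cap\ker A^*)\big/B^*C^\infty_{B^*}.$$
The relative isomorphism, applied to the pair $(B^*,A^*)$, shows that this quotient is also represented by $\mathcal H_N$. The integral equals $(u,\Phi v)$. It descends to cohomology by (2), and on harmonic representatives it is the inner product of $\mathcal H_N$. ∎

### Filtered complexes

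**Corollary 7.** *Theorem 1 holds at every position of the $p$-filtered complex of* [TTY], *for $0\le p<n$.*

*Proof.* Put $r=p+1$. The map $L^r:\Lambda^j\to\Lambda^{j+2r}$ is injective for $j\le n-r$ and surjective for $j\ge n-r$. Under the bundle identifications of [TTY, §2], the filtered complex has two halves:

- the quotients $\Lambda^k/L^r\Lambda^{k-2r}$, for $k\le n+p$;
- the kernels $\ker L^r\subset\Lambda^l$, for $l\ge n-p$.

In each half the arrows are induced by $d$. The halves are joined by $dL^{-r}d$, where $L^{-r}$ inverts $L^r:\Lambda^{n-r}\to\Lambda^{n+r}$.

The wedge product pairs the quotient in degree $k$ nondegenerately with the kernel in degree $2n-k$. By Stokes' theorem the two halves are transposes of each other, up to sign. The middle arrow is its own transpose up to sign, because for forms supported in the interior
$$\int dL^{-r}du\wedge v=\pm\int\omega^r\wedge L^{-r}du\wedge L^{-r}dv.$$
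So the complex is isomorphic to its adjoint, as in Lemma 2.

The proof of Lemma 3 applies with $L^r$ in place of $L$ and the quotient map in place of $\Pi$. The two middle cases become $k=n+p$ and $l=n-p$. Section 5 used only the conclusion of Lemma 3 and the orders of the arrows. ∎
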